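\documentclass[12pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmt}{\mathrm{t}}

\title{\bf Monotonicity of the blocking and loss probabilities of
M/M/$c$/$K$ retrial queues in the retrial rate}
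\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the blocking probability of the M/M/$c$ retrial queue is
strictly increasing in the retrial rate, for every $c\ge2$ and every
stable load. When blocked customers may give up, we prove that the loss
probability is strictly increasing in the retrial rate. Both results
hold for any finite service facility with nondecreasing
state-dependent departure rates, including the M/M/$c$/$K$ facility.
We first represent the stationary orbit size as a Poisson mixture,
driven by a piecewise deterministic process in which the retrial rate
is only the speed of the flow. We then show that the Poisson equation
of this process has a supermodular solution, which allows any two
retrial rates to be compared. The bound of Greenberg and Wolff
(J.\ Appl.\ Probab.\ 24:466--475, 1987), in contrast, compares a given
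system with the limit of slow retrials. As a by-product, we show that
the total retrial intensity of persistent customers grows with the
retrial rate in the increasing convex order.
\end{abstract}

\section{Introduction}

In a retrial queue, a customer who is refused admission withdraws to an
\emph{orbit} and applies again after a random time. The basic model is
the M/M/$c$ retrial queue, in which each customer in the orbit retries
at rate $\mu$. It has been studied since the work of Cohen
\cite{Cohe57} on repeated telephone calls. Its stationary distribution
is known in closed form for $c\le2$ \cite{Fali97,Hans87} and in terms of
continued fractions for $c=3,4$ \cite{Phun09}. Larger systems are
treated numerically \cite{Neut90,Phun13}. For overviews, see the book
\cite{Fali97} and the surveys \cite{Arta02,Phun19}.

The standard performance measures of such a system are the
\emph{blocking probability}, i.e., the probability that a new customer
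finds the facility full, and the \emph{loss probability}, i.e., the
probability that a customer gives up without being admitted. Their
dependence on $\mu$ is well understood at the two extremes. As
$\mu\downarrow0$, the retrials behave like an additional Poisson stream
whose rate solves a fixed-point equation
\cite{Avra13,Cohe57,Fali97}. As $\mu\to\infty$, the M/M/$c$ retrial
queue approaches the ordinary M/M/$c$ queue \cite{Fali97}.

For finite $\mu$, there are two kinds of comparison results. Greenberg
and Wolff \cite{Gree87} consider M/M/$c$/$K$ queues whose blocked
customers may return. They show that the approximation in which
retrials see time averages, which corresponds to $\mu\downarrow0$, gives
an upper bound on the performance of the system. Liang and Kulkarni
\cite{Lian93} (single server) and Shin \cite{Shin06} (multiple servers)
compare systems with different finite retrial rates. They show that the
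numbers of customers in the orbit and in the whole system are
stochastically ordered.

Neither kind of result tells us whether the blocking and loss
probabilities are monotone in $\mu$. In the M/M/$c$ retrial queue, the
mean number of busy servers does not depend on $\mu$. Hence the numbers
of busy servers for two retrial rates cannot be stochastically ordered
unless they have the same distribution. Moreover, an earlier retrial
has two opposite effects: it may use a server that would have stayed
idle, and it may take the last idle server from a new customer. As far
as we know, the question of monotonicity has remained open for general
$c$.

This paper answers the question. If customers in the orbit never give
up, then the blocking probability is strictly increasing in $\mu$. If
some customers give up, then the loss probability is strictly increasing
in $\mu$. Thus, in the M/M/$c$ retrial queue with $c\ge2$, faster
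retrials reduce the number of customers in the system and yet make it
more likely that all the servers are busy. No restriction is placed on
the capacity, and none on the load other than stability. We also show
that the persistence of the customers in the orbit is necessary for the
first statement.

The proof has two steps. We first express the stationary orbit size as a
Poisson random variable with a random mean $R/\mu$. Here $R$ is a
component of a piecewise deterministic Markov process \cite{Davi84}
whose jump rates do not involve $\mu$. This step is an instance of the
Poisson representation of Gardiner and Chaturvedi \cite{Gard77}, or of an
intertwining in the sense of Rogers and Pitman \cite{Roge81}.

We then compare two values of $\mu$ through the Poisson equation of the
new process. Comparison through structural properties of value functions
is a standard idea (see \cite{Kool06,Dijk98}), and monotonicity in the
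speed of a modulating process has been studied in connection with Ross's
conjecture \cite{Chan91}. In our case, the modulation is driven by the
queue itself. We obtain the required supermodularity by integrating the
Poisson equation as a singular system of ordinary differential
equations. A first violation of certain inequalities would produce a
subsolution or a supersolution that is incompatible with stationarity.

Section~\ref{sec-pre} fixes the notation and recalls the facility
without retrials. Section~\ref{sec-main} derives the main theorem from a
key lemma, and Section~\ref{sec-key} proves that lemma.

\section{Preliminary}\label{sec-pre}

\subsection{Basic definitions and notation}

The parameters of our model are a capacity $K\ge2$, an arrival rate
$\lambda>0$, departure rates $\nu_0,\dots,\nu_K$, and two probabilities
$p\in(0,1]$ and $q\in[0,1]$. Let
\[
\bbK=\{0,1,\dots,K\},\qquad \theta=1-q,\qquad \rho=\lambda p/\nu_K .
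\]
The following is assumed throughout.

\begin{assumpt}\label{assumpt}
(i) $0=\nu_0<\nu_1\le\nu_2\le\cdots\le\nu_K$; and (ii) $q<1$ or $\rho<1$.
\end{assumpt}

The M/M/$c$/$K$ facility has $\nu_i=\min(i,c)\nu$. Exponential
abandonment from the waiting room is covered by adding a positive
multiple of $(i-c)^+$, where $y^+=\max(y,0)$.

If $q<1$, let $r_*=\lambda p/\theta$ and $\bbI=[0,r_*]$. If $q=1$, let
$r_*=\infty$ and $\bbI=[0,\infty)$. The value of a function $f$ on
$\bbK\times\bbI$ at $(i,r)$ is written $f_i(r)$, and a prime denotes
differentiation in $r$. Let $\calD$ be the set of functions $f$ such that
each $f_i$ is continuously differentiable on $\bbI$ and both $f_i$ and
$f_i'$ are polynomially bounded.

We write $\bbZ_+=\{0,1,\dots\}$, $\one(\,\cdot\,)$ for the indicator
function and $\EE[X;A]$ for $\EE[X\one(A)]$. The superscript ``$\rmt$''
denotes transposition. A term with the factor $\nu_0$ is always zero.

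\subsection{The facility without retrials}

Suppose that the facility is fed by a Poisson process with rate $a>0$
and that blocked customers are lost. Its stationary distribution
$\{\pi_a(i);i\in\bbK\}$ is proportional to $a^i/(\nu_1\cdots\nu_i)$. Let
\[
\Phi(a)=\pi_a(K),\qquad
T(a)=\sum_{i\in\bbK}\nu_i\pi_a(i)=a\{1-\Phi(a)\}
\]
be its blocking probability and its throughput. For $K=c$ and
$\nu_i=i\nu$, the function $\Phi$ is given by the Erlang B formula.

\begin{prop}\label{prop-cohen}
The equation
\begin{equation}
r=(\lambda p+qr)\Phi(\lambda+r)
\label{cohen}
\end{equation}
has exactly one root $r_0$ in $[0,\infty)$, and $0<r_0<r_*$.
\end{prop}

\begin{proof}
The derivative of $\sum_ig(i)\pi_a(i)$ with respect to $\log a$ is the
covariance of $g(i)$ and $i$ under $\pi_a$. Thus $\Phi$ and $T$ are
strictly increasing, with limits $1$ and $\nu_K$. Equation
(\ref{cohen}) is equivalent to
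\[
T(\lambda+r)+\{\lambda(1-p)+\theta r\}\Phi(\lambda+r)=\lambda .
\]
The left side is strictly increasing and is less than $\lambda$ at $r=0$.
It exceeds $\lambda$ for large $r$ by Assumption~\ref{assumpt}~(ii).
Finally, $r_0<\lambda p+qr_0$ gives $r_0<r_*$.
\end{proof}

For $p=q=1$, (\ref{cohen}) is the fixed-point equation of Cohen
\cite{Cohe57}.

\section{Main results}\label{sec-main}

Subsection~\ref{sub-model} describes the retrial queue, and
subsection~\ref{sub-mix} gives the Poisson-mixture representation of its
stationary distribution. Subsection~\ref{sub-mono} proves the main
theorem. Subsection~\ref{sub-bounds} derives sharp bounds from it and
discusses its hypotheses.

\subsection{M/M/$c$/$K$ retrial queue}\label{sub-model}

Primary customers arrive according to a Poisson process with rate
$\lambda$. The facility holds at most $K$ customers, and departures occur
at rate $\nu_i$ when it holds $i$ of them. A primary customer who finds
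the facility full joins the orbit with probability $p$ and is lost
otherwise. Each customer in the orbit retries at rate $\mu\in(0,\infty)$.
If the facility is not full, the retrial succeeds. If it is full, the
customer returns to the orbit with probability $q$ and is lost otherwise.
The classical M/M/$c$ retrial queue is the case $K=c$, $\nu_i=i\nu$ and
$p=q=1$.

Let $S(t)$ and $Q(t)$ be the numbers of customers in the facility and in
the orbit at time $t$. The process $\{(S(t),Q(t))\}$ is an irreducible
Markov chain on $\bbK\times\bbZ_+$ with generator
\begin{align*}
\calA_\mu F(i,n)
={}&\nu_i\{F(i-1,n)-F(i,n)\}\\
&+\one(i<K)\,\lambda\{F(i+1,n)-F(i,n)\}\\
&+\one(i<K)\,n\mu\{F(i+1,n-1)-F(i,n)\}\\
&+\one(i=K)\,\lambda p\{F(K,n+1)-F(K,n)\}\\
&+\one(i=K)\,n\mu\theta\{F(K,n-1)-F(K,n)\}.
\end{align*}
It is non-explosive because each customer causes at most three
transitions. It is also positive recurrent, as Lemma~\ref{lem-mix} below
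confirms. Let $(S,Q)$ have the stationary distribution under $\PP_\mu$,
and define
\begin{align*}
B(\mu)&=\PP_\mu(S=K), & Y(\mu)&=\EE_\mu[\mu Q;S=K],\\
L(\mu)&=(1-p)B(\mu)+\theta Y(\mu)/\lambda, & M(\mu)&=\EE_\mu[\mu Q].
\end{align*}
Thus $B(\mu)$ is the blocking probability and $L(\mu)$ is the loss
probability. Further, $M(\mu)$ is the rate of retrials and $Y(\mu)$ is the
rate of unsuccessful retrials.

\subsection{Poisson-mixture representation}\label{sub-mix}

Let $v_i(r)=-r$ for $i<K$ and $v_K(r)=\lambda p-\theta r$. Define the
operator $\calG_\mu$ by
\begin{align}
(\calG_\mu f)_i(r)
={}&\one(i<K)(\lambda+r)\{f_{i+1}(r)-f_i(r)\}\nonumber\\
&+\nu_i\{f_{i-1}(r)-f_i(r)\}+\mu v_i(r)f_i'(r).
\label{defn-G}
\end{align}
The retrial rate enters (\ref{defn-G}) only as the factor of the last
term.

\begin{lem}\label{lem-mix}
For each $\mu>0$, there is a distribution $\PP_\mu$ of a pair
$(S,R)\in\bbK\times\bbI$ under which $R$ has finite moments of all orders
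and
\begin{equation}
\EE_\mu[(\calG_\mu f)_S(R)]=0,\qquad f\in\calD .
\label{bar}
\end{equation}
The chain $\{(S(t),Q(t))\}$ is positive recurrent, and its stationary
distribution is
\begin{equation}
\PP_\mu(S=i,Q=n)=\EE_\mu\left[\rme^{-R/\mu}\frac{(R/\mu)^n}{n!};S=i\right].
\label{mixture}
\end{equation}
\end{lem}

\begin{proof}
Let $\{X(t)\}$ be the piecewise deterministic Markov process on
$\bbK\times\bbI$ that starts at $(0,0)$ and has the jump rates and flow
displayed in (\ref{defn-G}). Its second component is at most
$\mu\lambda pt$ at time $t$. Hence the process is non-explosive, and
Dynkin's formula holds for every continuously differentiable function.

If $q<1$, the state space is compact. If $q=1$, fix $\kappa\in(\rho,1)$
and take $\delta>0$ so small that $\rme^{\delta\kappa}-1<\delta$ and
$\delta\lambda p<\nu_K(1-\rme^{-\delta\kappa})$. For
$V_i(r)=\exp\{\delta(r/\mu+\kappa i)\}$, we have
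\[
\frac{(\calG_\mu V)_i(r)}{V_i(r)}\le
\begin{cases}
(\lambda+r)(\rme^{\delta\kappa}-1)-\delta r, & i<K,\\
\delta\lambda p-\nu_K(1-\rme^{-\delta\kappa}), & i=K.
\end{cases}
\]
Thus $\calG_\mu V\le C-\varepsilon V$ for some $C,\varepsilon>0$, and so
$\sup_t\EE[V(X(t))]<\infty$.

In both cases, the averaged laws $t^{-1}\int_0^t\PP(X(s)\in\cdot\,)\rmd s$
are tight, and polynomially bounded functions are uniformly integrable
under them. Let $\PP_\mu$ be a weak limit point as $t\to\infty$. Dividing
Dynkin's formula by $t$ and passing to the limit, we obtain (\ref{bar}).

Next let $F$ have finite support. Put $f_i(r)=\EE[F(i,Z)]$, where $Z$ is
Poisson with mean $r/\mu$. Then $f\in\calD$ and
\[
\mu f_i'(r)=\EE[F(i,Z+1)-F(i,Z)].
\]
Since $\EE[\mu Zg(Z)]=r\EE[g(Z+1)]$ for bounded $g$, we also have
\begin{align*}
\EE[\mu Z\{F(i+1,Z-1)-F(i,Z)\}]&=r\{f_{i+1}(r)-f_i(r)\}-\mu rf_i'(r),\\
\EE[\mu Z\{F(K,Z-1)-F(K,Z)\}]&=-\mu rf_K'(r).
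\end{align*}
These three equations give
$\EE[\calA_\mu F(i,Z)]=(\calG_\mu f)_i(r)$. By (\ref{bar}), the right side
of (\ref{mixture}) is therefore a probability solution of the global
balance equations. As the chain is irreducible and non-explosive, the
remaining claims follow (see \cite[Theorem 3.5.3]{Norr97}).
\end{proof}

From now on, we take $Q$ to be Poisson with mean $R/\mu$ given $(S,R)$.
In particular,
\[
Y(\mu)=\EE_\mu[R;S=K],\qquad M(\mu)=\EE_\mu[R].
\]

\begin{lem}\label{lem-basic}
For each $\mu>0$, the following hold.
\begin{enumerate}
\item[(i)] If $g$ is continuous and polynomially bounded on
$\bbK\times\bbI$, then
\begin{equation}
\EE_\mu[v_S(R)g_S(R)]=\EE_\mu[R\{g_K(R)-g_S(R)\}].
\label{flux}
\end{equation}
\item[(ii)] $\PP_\mu(R=a)=0$ for all $a>0$. Further, (\ref{bar}) remains
true if $f$ is continuous and satisfies the conditions defining $\calD$,
except that the derivatives $f_i'$ may jump at one point of $(0,r_*)$.
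\item[(iii)] $\PP_\mu(S=i,R>a)>0$ for all $i\in\bbK$ and $a\in[0,r_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app-basic}.
\end{proof}

Taking $g=1$ in (\ref{flux}), we obtain
\begin{equation}
\EE_\mu[R;S<K]=\lambda pB(\mu)-\theta Y(\mu),\qquad
M(\mu)=\lambda pB(\mu)+qY(\mu).
\label{orbit-balance}
\end{equation}

\subsection{Monotonicity in the retrial rate}\label{sub-mono}

We treat all the performance measures together as mean costs.

\begin{defn}\label{defn-cost}
Let $x_i=\varphi$ for $i<K$ and $x_K=\chi$. The cost function $x$ is
called \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(A)] $q=1$. The functions $\varphi$ and $\chi$ are real-analytic on a
neighborhood of $[0,\infty)$. On $[0,\infty)$ they are nondecreasing,
convex, polynomially bounded and not both identically zero. Further,
$\varphi(0)=0\le\chi(0)$.
\item[(B)] $q<1$, $\varphi=0$ and $\chi(r)=\alpha+\theta\gamma r$, where
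$\gamma>0$ and $0\le\alpha\le\lambda(1-p)\gamma$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem-key}
Let $x$ be admissible and $\mu>0$. There exist smooth functions
$h_0,\dots,h_K$ on $[0,r_*)$ such that
\begin{equation}
(\calG_\mu h)_i(r)+x_i(r)=\EE_\mu[x_S(R)],\qquad i\in\bbK,\ 0\le r<r_*,
\label{poisson}
\end{equation}
and such that $h_{j+1}>h_j$ and $h_{j+1}'>h_j'$ on $[0,r_*)$ for
$0\le j\le K-1$.
\end{lem}

Most of the work lies in Lemma~\ref{lem-key}, whose proof occupies
Section~\ref{sec-key}. The lemma gives no bound on the growth of $h$. The
following argument does not need one.

\begin{lem}\label{lem-compare}
If $x$ is admissible, then $\EE_\mu[x_S(R)]$ is strictly increasing in
$\mu$.
\end{lem}

\begin{proof}
Let $0<\mu_1<\mu_2$ and $b=\EE_{\mu_2}[x_S(R)]$. Let $h$ be given by
Lemma~\ref{lem-key} with $\mu=\mu_2$. Take a smooth nonincreasing
function $\eta:\bbI\to[0,1]$ whose support is a compact subset of
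$[0,r_*)$. Then $\eta h\in\calD$, and (\ref{poisson}) gives
\[
(\calG_{\mu_1}(\eta h))_i
=\eta\,(b-x_i)-(\mu_2-\mu_1)v_i\eta h_i'+\mu_1v_i\eta'h_i .
\]
Applying (\ref{bar}) and (\ref{flux}) with $\mu=\mu_1$, we have
\begin{align*}
\EE_{\mu_1}[\eta(R)\{b-x_S(R)\}]
={}&(\mu_2-\mu_1)\EE_{\mu_1}[\eta(R)R\{h_K'(R)-h_S'(R)\}]\\
&+\mu_1\EE_{\mu_1}[-\eta'(R)R\{h_K(R)-h_S(R)\}].
\end{align*}
The last term is nonnegative because $\eta'\le0$ and $h_K\ge h_i$. Drop
this term and let $\eta$ increase to $1$ on $[0,r_*)$. Since $R<r_*$
almost surely by Lemma~\ref{lem-basic}~(ii), dominated convergence on the
left and monotone convergence on the right yield
\[
b-\EE_{\mu_1}[x_S(R)]
\ge(\mu_2-\mu_1)\EE_{\mu_1}[R\{h_K'(R)-h_S'(R)\}].
\]
The right side is positive by Lemmas~\ref{lem-key} and
\ref{lem-basic}~(iii).
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{thm-main}
Under Assumption~\ref{assumpt}, the following hold for $\mu\in(0,\infty)$.
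\begin{enumerate}
\item[(i)] If $q=1$, the blocking probability $B(\mu)$ is strictly
increasing.
\item[(ii)] If $(p,q)\ne(1,1)$, the loss probability $L(\mu)$ is strictly
increasing.
\item[(iii)] The rate $Y(\mu)$ of unsuccessful retrials is strictly
increasing. If $p\le q$, so is the rate $M(\mu)$ of all retrials.
\item[(iv)] If $q=1$, then $\EE_\mu[(\mu Q-a)^+]$ is strictly increasing
for every $a\ge0$. Thus $\mu Q$ increases with $\mu$ in the increasing
convex order.
\end{enumerate}
\end{thm}

\begin{proof}
For (i)--(iii), we use Lemma~\ref{lem-compare} with $\varphi=0$. The choice
$\chi=1$ gives (i). It also gives (ii) for $q=1$, since then
$L=(1-p)B$. For $q<1$, the choice $\alpha=\lambda(1-p)$ and $\gamma=1$ has
mean cost $\lambda L(\mu)$, which gives (ii). The choice $\chi(r)=r$ is
always admissible and has mean cost $Y(\mu)$. By (\ref{orbit-balance}),
the choice $\chi(r)=\lambda p+qr$ has mean cost $M(\mu)$. It is admissible
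if $p(1-q)\le(1-p)q$, i.e., if $p\le q$.

To prove (iv), let $Z_\mu$ be Poisson with mean $r/\mu$ and put
$\psi_\mu(r)=\EE[(\mu Z_\mu-a)^+]$. This is a nonzero entire function with
$0\le\psi_\mu(r)\le r$ for $r\ge0$. Its first two derivatives are positive
multiples of the expected first and second differences of
$n\mapsto(\mu n-a)^+$, so they are nonnegative. Hence
$\varphi=\chi=\psi_\mu$ is admissible.

For $\mu_1<\mu_2$, we can realize $Z_{\mu_2}$ as a binomial thinning of
$Z_{\mu_1}$ with probability $\mu_1/\mu_2$. Then
$\EE[\mu_2Z_{\mu_2}\mid Z_{\mu_1}]=\mu_1Z_{\mu_1}$, and Jensen's inequality
gives $\psi_{\mu_1}\le\psi_{\mu_2}$. Therefore
\begin{align*}
\EE_{\mu_1}[(\mu_1Q-a)^+]=\EE_{\mu_1}[\psi_{\mu_1}(R)]
&<\EE_{\mu_2}[\psi_{\mu_1}(R)]\\
&\le\EE_{\mu_2}[\psi_{\mu_2}(R)]=\EE_{\mu_2}[(\mu_2Q-a)^+].\qedhere
\end{align*}
\end{proof}

\subsection{Sharp bounds}\label{sub-bounds}

The following limits are classical for the M/M/$c$ retrial queue
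\cite{Cohe57,Fali97}. We include a proof for the present model.

\begin{prop}\label{prop-limits}
As $\mu\downarrow0$,
\[
B(\mu)\to\Phi(\lambda+r_0),\qquad L(\mu)\to1-T(\lambda+r_0)/\lambda .
\]
As $\mu\to\infty$, both $B(\mu)$ and $L(\mu)$ tend to $\Phi(\lambda)$ if
$q<1$, and $B(\mu)$ tends to
$\Phi(\lambda)/\{1-\rho+\rho\Phi(\lambda)\}$ if $q=1$.
\end{prop}

\begin{proof}
See Appendix~\ref{app-limits}.
\end{proof}

\begin{coro}\label{coro}
For all $\mu\in(0,\infty)$,
\begin{align*}
\Phi(\lambda+r_0)&<B(\mu)<\frac{\Phi(\lambda)}{1-\rho+\rho\Phi(\lambda)}
&&\text{if } q=1,\\
1-\frac{T(\lambda+r_0)}{\lambda}&<L(\mu)<\Phi(\lambda)
&&\text{if } q<1,
\end{align*}
and these are the best bounds that do not depend on $\mu$. Further, $B$ is
increasing on $(0,\infty)$ if and only if $q=1$.
\end{coro}

\begin{proof}
Combine Theorem~\ref{thm-main} with Proposition~\ref{prop-limits}. If
$q<1$, then $B(0+)=\Phi(\lambda+r_0)>\Phi(\lambda)=B(\infty)$, so $B$ is not
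increasing.
\end{proof}

For the classical M/M/$c$ retrial queue, the blocking probability thus
increases strictly from Cohen's value to the Erlang C probability. The
lower bound on the loss probability is the kind of bound obtained by
Greenberg and Wolff \cite{Gree87}. Here it is the limiting case
$\mu_1\downarrow0$ of the inequality $L(\mu_1)<L(\mu_2)$.

\begin{rem}
If $K=1$ and $q=1$, then $B(\mu)=\lambda/(\lambda+\nu_1-\lambda p)$ for all
$\mu$. This is why we assume $K\ge2$.
\end{rem}

\begin{rem}
The ordering of the rates $\nu_i$ cannot be dropped from
Theorem~\ref{thm-main}~(ii). Let $K=2$, $\nu_1>\nu_2>0$ and $q<1$. Then
$T'(a)$ has the sign of $(\nu_2-\nu_1)a^2+2\nu_1\nu_2a+\nu_1^2\nu_2$, so $T$
is strictly decreasing on $[\lambda,\infty)$ for large $\lambda$. For $q<1$,
Appendix~\ref{app-limits} uses the ordering only for the uniqueness of the
root of (\ref{cohen}), and zero is never a root. Hence every limit point of
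$L(\mu)$ as $\mu\downarrow0$ exceeds $1-T(\lambda)/\lambda=L(\infty)$.
\end{rem}

\section{Proof of the Key Lemma (Lemma~\ref{lem-key})}\label{sec-key}

Fix $\mu>0$ and an admissible cost $x$, and let
$\bar b=\EE_\mu[x_S(R)]$. Lemma~\ref{lem-basic}~(iii) implies $\bar b>0$.

We consider the equation $\calG_\mu h+x=b$ on $[0,r_*)$ for an arbitrary
real number $b$. In terms of $d_j=h_{j+1}-h_j$ and $u_i=\mu h_i'$, it reads
\begin{align}
(\lambda+r)d_i-\nu_id_{i-1}-ru_i+\varphi&=b, && 0\le i\le K-1,\label{E-i}\\
-\nu_Kd_{K-1}+v_Ku_K+\chi&=b,\label{E-K}\\
\mu d_j'&=u_{j+1}-u_j, && 0\le j\le K-1.\label{E-c}
\end{align}
Conversely, a solution of (\ref{E-i})--(\ref{E-c}) gives a solution $h$
through $h_K(r)=\mu^{-1}\int_0^ru_K(y)\rmd y$ and
$h_i=h_K-\sum_{j=i}^{K-1}d_j$.

Note that $v_K>0$ on $[0,r_*)$. Eliminating the $u_i$, we obtain
\begin{align}
\mu rd_j'&=(\lambda+r)d_{j+1}-(\lambda+r+\nu_{j+1})d_j+\nu_jd_{j-1},
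\qquad 0\le j\le K-2,\label{ode-j}\\
\mu rd_{K-1}'&=-(\lambda+r)d_{K-1}+\nu_{K-1}d_{K-2}+b-\varphi+ru_K,
\label{ode-top}
\end{align}
where $u_K=(b-\chi+\nu_Kd_{K-1})/v_K$. With
$\bm d=(d_0,\dots,d_{K-1})^{\rmt}$, this system has the form
$\mu r\bm d'=\bm A(r)\bm d+\bm g(r)$, where $\bm A$ and $\bm g$ are analytic
on $[0,r_*)$.

The matrix $\bm A(0)$ is irreducible and has nonnegative off-diagonal
elements. Its first column sums to $-\lambda$ and its other columns sum to
zero. Hence $\bm A(0)^{\rmt}$ is the generator of a transient finite Markov
chain, and so
\begin{equation}
a\bm I-\bm A(0)\ \text{has a nonnegative inverse for every } a\ge0,
\label{M-matrix}
\end{equation}
where $\bm I$ is the identity matrix.

\begin{lem}\label{lem-exist}
For any real $b$ and any functions $\varphi,\chi$ analytic on $[0,r_*)$, the
system (\ref{E-i})--(\ref{E-c}) has a unique solution that is analytic on
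$[0,r_*)$. This solution depends linearly on $(b,\varphi,\chi)$.
\end{lem}

\begin{proof}
Substitute a power series $\sum_k\bm d^{(k)}r^k$ into
(\ref{ode-j})--(\ref{ode-top}). The terms of order $k$ express
$\{k\mu\bm I-\bm A(0)\}\bm d^{(k)}$ through $\bm g$ and the earlier
coefficients. By (\ref{M-matrix}), there is exactly one formal power series
solution.

A formal power series solution of $r\bm y'=\bm C(r)\bm y$ converges near
zero whenever $\bm C$ is analytic at zero
\cite[Chapter 4, Theorem 3.1]{Codd55}. Our system takes this form when the
constant component $1$ is appended to $\bm d$. The local solution extends
analytically to $[0,r_*)$, because the system is linear and has no singular
point in $(0,r_*)$.

Define $u_K$ by (\ref{E-K}), and then $u_{K-1},\dots,u_0$ by (\ref{E-c}).
Equation (\ref{ode-top}) gives (\ref{E-i}) for $i=K-1$, and (\ref{ode-j})
gives it successively for $i=K-2,\dots,0$. Linearity follows from
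uniqueness.
\end{proof}

We always work with the solution of Lemma~\ref{lem-exist}. Put
\[
s_j=d_{j+1}-d_j\quad(0\le j\le K-2),\qquad
w_i=u_i'\quad(i\in\bbK),\qquad z=\chi'-\theta u_K .
\]
In case (A), $z=\chi'\ge0$. In case (B), $z=\theta(\gamma-u_K)$.

We need five identities. Subtracting consecutive equations in
(\ref{E-i})--(\ref{E-K}) and using (\ref{E-c}), we have
\begin{equation}
(\lambda+r)s_j=\mu rd_j'+\nu_js_{j-1}+(\nu_{j+1}-\nu_j)d_j,
\qquad 0\le j\le K-2,
\label{id-s}
\end{equation}
and
\begin{align}
&(\lambda p+qr)u_K+\chi-\varphi-(\lambda+r)d_{K-1}\nonumber\\
&\qquad=\mu rd_{K-1}'+\nu_{K-1}s_{K-2}+(\nu_K-\nu_{K-1})d_{K-1}.
\label{id-top}
\end{align}
Differentiating (\ref{ode-j}) gives, for $0\le j\le K-2$,
\begin{equation}
\mu rd_j''+(\mu+\lambda+r+\nu_{j+1})d_j'
=(\lambda+r)d_{j+1}'+\nu_jd_{j-1}'+s_j .
\label{id-d}
\end{equation}
Differentiating (\ref{E-i}) twice and using $\mu d_j''=w_{j+1}-w_j$ gives,
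for $0\le i\le K-1$,
\begin{equation}
\mu rw_i'+(2\mu+\lambda+r+\nu_i)w_i
=(\lambda+r)w_{i+1}+\nu_iw_{i-1}+\mu(2d_i'+\varphi'').
\label{id-w}
\end{equation}
Finally, differentiating (\ref{E-K}) gives
\begin{equation}
\nu_Kd_{K-1}'=v_Kw_K+z .
\label{id-z}
\end{equation}

Suppose that $b>0$. Since $\varphi(0)=0$, (\ref{E-i}) gives
$\lambda d_i(0)=b+\nu_id_{i-1}(0)$. Using this recursion, and then
(\ref{id-s}) and (\ref{id-top}) at $r=0$, we obtain
\begin{equation}
d_j(0)>0,\qquad s_j(0)>0,\qquad \lambda pu_K(0)+\chi(0)>\lambda d_{K-1}(0),
\label{origin}
\end{equation}
for all $j$ in the respective ranges. The same derivation applies to the
zero cost $\varphi=\chi=0$.

The next lemma shows that the signs of $w_K$ and $z$ control all the other
signs.

\begin{lem}\label{lem-signs}
Let $b>0$ and $\tau\in[0,r_*)$, and suppose that $w_K\ge0$ and $z\ge0$ on
$[0,\tau]$. The following then hold on $[0,\tau]$:
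\begin{enumerate}
\item[(i)] $0<d_0<d_1<\cdots<d_{K-1}$;
\item[(ii)] $d_j'>0$ for $0\le j\le K-2$, and $d_{K-1}'\ge0$;
\item[(iii)] $w_i\ge0$ for all $i\in\bbK$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{id-z}), $d_{K-1}'\ge0$ on $[0,\tau]$. If all the $s_j$ are positive
on an interval $[0,t]\subset[0,\tau]$, then Proposition~\ref{prop-min}
applied to (\ref{id-d}) shows that $d_j'>0$ on $[0,t]$ for $j\le K-2$.

Suppose that some $s_j$ vanishes in $[0,\tau]$, and let $t_0$ be the first
point at which this happens. By (\ref{origin}), $t_0>0$. The preceding
observation and continuity give $d_j'\ge0$ on $[0,t_0]$ for all $j$. Hence
$d_j(t_0)\ge d_j(0)>0$. Now (\ref{id-s}) gives $s_0(t_0)>0$ because
$\nu_1>0$, and then $s_j(t_0)>0$ for all $j$ by induction. This
contradiction proves (i) and (ii).

The last term of (\ref{id-w}) is now nonnegative on $[0,\tau]$. Thus (iii)
follows from Proposition~\ref{prop-min}.
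\end{proof}

We next show that a first zero of $w_K$ or of $z$ determines the sign of
$b-\bar b$.

\begin{lem}\label{lem-exit}
Under the conditions of Lemma~\ref{lem-signs}, the following hold.
\begin{enumerate}
\item[(i)] If $w_K(\tau)=0$, then $b<\bar b$.
\item[(ii)] In case (B), if $z(\tau)=0$, then $b>\bar b$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, we define a continuous function $\widetilde h$ on
$\bbK\times\bbI$ that equals $h$ for $r\le\tau$ and is affine for
$r\ge\tau$. Let $\Delta=\calG_\mu\widetilde h+x-b$. Then $\Delta=0$ for
$r<\tau$. By (\ref{bar}) and Lemma~\ref{lem-basic}~(ii),
\begin{equation}
\bar b-b=\EE_\mu[\Delta_S(R)].
\label{residual}
\end{equation}

To prove (i), put $\widetilde h_i(r)=h_i(\tau)+h_i'(\tau)(r-\tau)$ for
$r\ge\tau$. Then $\Delta$ is continuous and vanishes at $\tau$. For $i<K$
and $r>\tau$,
\begin{align*}
\Delta_i'(r)
&=d_i(\tau)+(\lambda+2r-\tau)d_i'(\tau)-\nu_id_{i-1}'(\tau)-u_i(\tau)
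+\varphi'(r)\\
&=\tau w_i(\tau)+2(r-\tau)d_i'(\tau)+\varphi'(r)-\varphi'(\tau),
\end{align*}
where the second equality uses the derivative of (\ref{E-i}) at $\tau$. By
Lemma~\ref{lem-signs} and the convexity of $\varphi$, this is nonnegative.
It is positive for $i=0$ because $K\ge2$. Further, (\ref{id-z}) and
$w_K(\tau)=0$ give
\[
\Delta_K'(r)=-\nu_Kd_{K-1}'(\tau)-\theta u_K(\tau)+\chi'(r)
=\chi'(r)-\chi'(\tau)\ge0 .
\]
Hence $\Delta\ge0$, and $\Delta_0(r)>0$ for $r>\tau$. It follows from
(\ref{residual}) and Lemma~\ref{lem-basic}~(iii) that $\bar b>b$.

To prove (ii), note that $u_K(\tau)=\gamma$. By Lemma~\ref{lem-signs}, the
right side of (\ref{id-top}) is positive at $\tau$. Thus
\[
(\lambda+\tau)d_{K-1}(\tau)<(\lambda p+\tau)\gamma+\alpha
\le(\lambda+\tau)\gamma .
\]
Lemma~\ref{lem-signs} and (\ref{E-c}) then give $d_i(\tau)<\gamma$ and
$u_i(\tau)\le\gamma$ for all $i<K$. Put
$\widetilde h_i(r)=h_i(\tau)+\gamma(r-\tau)/\mu$ for $r\ge\tau$. Using
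(\ref{E-i}) and (\ref{E-K}) at $\tau$, we have, for $r>\tau$,
\begin{align*}
\Delta_i(r)&=(r-\tau)\{d_i(\tau)-\gamma\}+\tau\{u_i(\tau)-\gamma\}<0,
\qquad i<K,\\
\Delta_K(r)&=\gamma\{v_K(r)-v_K(\tau)\}+\chi(r)-\chi(\tau)=0 .
\end{align*}
The point $r=\tau$ does not contribute to (\ref{residual}): it has
probability zero if $\tau>0$, and $\Delta$ vanishes there if $\tau=0$.
Hence (\ref{residual}) and Lemma~\ref{lem-basic}~(iii) give $\bar b<b$.
\end{proof}

It remains to check the signs at the origin.

\begin{lem}\label{lem-start}
If $b=\bar b$, then $w_K(0)>0$ and, in case (B), $z(0)>0$.
\end{lem}

\begin{proof}
Differentiating (\ref{ode-j}) and (\ref{ode-top}) at $r=0$, we have
\[
\{\mu\bm I-\bm A(0)\}\bm d'(0)
=\bigl(s_0(0),\dots,s_{K-2}(0),\,u_K(0)-d_{K-1}(0)-\varphi'(0)\bigr)^{\rmt}.
\]
Together with (\ref{M-matrix}) and (\ref{origin}), this gives the
implication
\begin{equation}
b>0,\quad\varphi=0,\quad u_K(0)>d_{K-1}(0)
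\quad\Longrightarrow\quad d_{K-1}'(0)>0 .
\label{implication}
\end{equation}

By Lemma~\ref{lem-exist}, $u_K(0)$ and $w_K(0)$ are affine functions of $b$.
Their slopes are their values for the data $(b,\varphi,\chi)=(1,0,0)$. For
these data, (\ref{origin}) gives $pu_K(0)>d_{K-1}(0)>0$, and hence
$u_K(0)>d_{K-1}(0)$. By (\ref{implication}) and (\ref{id-z}),
\[
\lambda pw_K(0)=\nu_Kd_{K-1}'(0)+\theta u_K(0)>0 .
\]
Both slopes are therefore positive.

We return to the cost $x$. Let $b_1$ be the value of $b$ for which
$w_K(0)=0$. The first claim of the lemma is equivalent to $b_1<\bar b$.

Consider case (A). If $b_1\le0$, the claim follows from $\bar b>0$. If
$b_1>0$, it follows from Lemma~\ref{lem-exit}~(i) with $b=b_1$ and
$\tau=0$, since $z\ge0$.

Consider case (B). Let $b_2$ be the value of $b$ for which
$u_K(0)=\gamma$, so that $z(0)>0$ exactly when $b<b_2$. For $b=0$, we have
$\bm d(0)=\bm 0$ and $u_K(0)=-\alpha/(\lambda p)<\gamma$. Thus $b_2>0$. For
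$b=b_2$, (\ref{origin}) gives
\[
\lambda d_{K-1}(0)<\lambda p\gamma+\alpha\le\lambda\gamma=\lambda u_K(0).
\]
It follows from (\ref{implication}), (\ref{id-z}) and $z(0)=0$ that
$w_K(0)>0$ for $b=b_2$. Hence $b_1<b_2$, and Lemma~\ref{lem-exit}~(ii) with
$b=b_2$ and $\tau=0$ gives $\bar b<b_2$. Consequently $z(0)>0$ both for
$b=\bar b$ and for $b=b_1$. The inequality $b_1<\bar b$ now follows as in
case (A).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Take the solution of Lemma~\ref{lem-exist} with $b=\bar b$, so that $h$
satisfies (\ref{poisson}). Consider the set of points of $[0,r_*)$ at which
$w_K$ vanishes or, in case (B), $z$ vanishes. If this set is not empty, it
has a smallest element $\tau$. By Lemma~\ref{lem-start} and continuity,
$w_K\ge0$ and $z\ge0$ on $[0,\tau]$. Lemma~\ref{lem-exit} then gives
$b\ne\bar b$, a contradiction.

Therefore $w_K>0$ and $z\ge0$ on the whole of $[0,r_*)$. By (\ref{id-z}),
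$d_{K-1}'>0$ there. Lemma~\ref{lem-signs} gives $d_j>0$ for all $j$, and
$d_j'>0$ for $j\le K-2$. These are the required inequalities.
\end{proof}

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem-basic}}\label{app-basic}

Apply (\ref{bar}) to $f_i(r)=\int_0^rg_K(y)\rmd y$, which does not depend on
$i$. This gives $\EE_\mu[v_S(R)g_K(R)]=0$. Since
$v_i(g_i-g_K)=r(g_K-g_i)$ for every $i\in\bbK$, statement (i) follows.

Next fix $j\in\bbK$ and $a\in\bbI$ with $a>0$. Apply (\ref{bar}) to
\[
f_i(r)=\one(i=j)\int_0^r(1-|y-a|/\varepsilon)^+\rmd y
\]
and let $\varepsilon\downarrow0$. We obtain $v_j(a)\PP_\mu(S=j,R=a)=0$. This
excludes every atom with $a>0$, except possibly at $(K,r_*)$ when $q<1$.

For that point, take $f_i(r)=\one(i=K)(r/r_*)^m$. With $y=r/r_*$, we have
$v_Kf_K'=\theta m(1-y)y^{m-1}$, which is bounded by $\theta$ and tends to
zero pointwise as $m\to\infty$. Thus (\ref{bar}) gives
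\[
\nu_K\PP_\mu(S=K,R=r_*)=(\lambda+r_*)\PP_\mu(S=K-1,R=r_*)=0 .
\]
If the derivatives $f_i'$ jump at a point $a\in(0,r_*)$, smooth $f$ within
distance $\varepsilon$ of $a$, keeping the derivatives bounded there
uniformly in $\varepsilon$. Since $\PP_\mu(R=a)=0$, dominated convergence
gives (\ref{bar}) for $f$. This proves (ii).

For (iii), suppose that $\PP_\mu(S=j,R>a)=0$. Applying (\ref{bar}) to
$f_i(r)=\one(i=j)\{(r-a)^+\}^2$ shows that the same holds for each neighbor
of $j$ in $\bbK$. Hence $\PP_\mu(R>a)=0$. It therefore suffices to rule out
$R\le a$ almost surely with $a<r_*$.

In that case, (\ref{bar}) with $f_i(r)=\one(i=K)r^m$ gives
\[
\EE_\mu[R^{m-1}\{m\mu v_K(R)-\nu_KR\};S=K]
+\EE_\mu[(\lambda+R)R^m;S=K-1]=0 .
\]
The first term is nonnegative for large $m$, since $v_K(R)\ge v_K(a)>0$.
Thus $\PP_\mu(S=K-1,R>0)=0$, and so $R=0$ almost surely by the preceding
paragraph. By (\ref{mixture}), $Q=0$ almost surely, which contradicts
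irreducibility. \qed

\subsection{Proof of Proposition~\ref{prop-limits}}\label{app-limits}

Let $0\le j\le K-1$, and let $g$ be continuously differentiable with $g$ and
$g'$ polynomially bounded. Equation (\ref{bar}) with
$f_i(r)=\one(i\le j)g(r)$ reads
\begin{equation}
\nu_{j+1}\EE_\mu[g(R);S=j+1]
=\EE_\mu[(\lambda+R)g(R);S=j]+\mu\EE_\mu[Rg'(R);S\le j].
\label{cut}
\end{equation}
For $g=1$, this becomes
\begin{equation}
\nu_{j+1}\PP_\mu(S=j+1)=\lambda\PP_\mu(S=j)+\EE_\mu[R;S=j].
\label{cut-1}
\end{equation}
Summing over $j$ and using (\ref{orbit-balance}), we obtain
$L(\mu)=1-\EE_\mu[\nu_S]/\lambda$. It thus suffices to find the limiting
distributions of $S$.

First let $\mu\downarrow0$. The laws of $(S,R)$ are tight: $\bbI$ is compact
if $q<1$, and $\EE_\mu[R]$ is increasing in $\mu$ if $q=1$, by
Theorem~\ref{thm-main}~(iii). Consider a weak limit point. Passing to the
limit in (\ref{cut}) for compactly supported $g$ shows that the conditional
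distribution of $S$ given $R$ is $\pi_{\lambda+R}$. Passing to the limit in
$\EE_\mu[v_S(R)g(R)]=0$ then shows that, almost surely,
\[
(\lambda p-\theta R)\Phi(\lambda+R)-R\{1-\Phi(\lambda+R)\}=0 .
\]
This is (\ref{cohen}). Hence $R=r_0$, and the distribution of $S$ converges
to $\pi_{\lambda+r_0}$.

Next let $\mu\to\infty$. Equation (\ref{cut}) with $g(r)=r$ gives
\begin{equation}
\EE_\mu[R;S\le j]\le\mu^{-1}\nu_{j+1}\EE_\mu[R;S=j+1].
\label{cut-r}
\end{equation}
If $q<1$, then $R\le r_*$, so (\ref{cut-r}) with $j=K-1$ gives
$\EE_\mu[R;S<K]\to0$. By (\ref{cut-1}), the distribution of $S$ converges to
$\pi_\lambda$.

If $q=1$, then $\EE_\mu[R;S<K]=\lambda pB(\mu)$ by (\ref{orbit-balance}).
Thus (\ref{cut-r}) with $j=K-2$ gives $\EE_\mu[R;S\le K-2]\to0$, and so
$\EE_\mu[R;S=K-1]-\lambda pB(\mu)\to0$. By (\ref{cut-1}), the distribution of
$S$ converges to the one proportional to
\[
\bigl(\pi_\lambda(0),\dots,\pi_\lambda(K-1),\,\pi_\lambda(K)/(1-\rho)\bigr).
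\]
Its mass at $K$ is $\Phi(\lambda)/\{1-\rho+\rho\Phi(\lambda)\}$. \qed

\section{A Minimum Principle for Singular Tridiagonal Systems}

\begin{prop}\label{prop-min}
Let $0\le\tau<r_*$, and let $y_0,\dots,y_m$ be continuously differentiable
on $[0,r_*)$. Suppose that, on $[0,\tau]$, $y_m\ge0$ and
\[
\mu ry_j'+c_jy_j=a_j^+y_{j+1}+a_j^-y_{j-1}+\sigma_j,\qquad 0\le j\le m-1,
\]
where the functions $a_j^\pm$ and $c_j$ satisfy $a_j^\pm\ge0$, $a_0^-=0$ and
$c_j>a_j^++a_j^-$.
\begin{enumerate}
\item[(i)] If every $\sigma_j$ is nonnegative on $[0,\tau]$, so are
$y_0,\dots,y_{m-1}$.
\item[(ii)] If every $\sigma_j$ is positive on $[0,\tau]$, so are
$y_0,\dots,y_{m-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_*=y_j(r)$ be the minimum over $0\le j\le m-1$ and $0\le r\le\tau$.
Either $r=0$ or $y_j'(r)\le0$, and thus $ry_j'(r)\le0$. If $y_*\le0$, then
every $y_k(r)$, including $y_m(r)$, is at least $y_*$. Hence
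\[
\sigma_j(r)\le\{c_j(r)-a_j^+(r)-a_j^-(r)\}y_* .
\]
This excludes $y_*<0$ in (i) and $y_*\le0$ in (ii).
\end{proof}

\end{document}
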